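\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\CL}{\mathcal L_\kappa}
\newcommand{\CB}{\mathcal B}
\newcommand{\CV}{\mathcal V}
\newcommand{\CS}{\mathcal S}
\newcommand{\BK}{\mathbb K}
\newcommand{\BG}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\title{\bf\Large Normal limits and removable boundary sets for semilinear\\ elliptic equations with critical Hardy potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gkikas and V\'eron characterized by a Besov capacity the admissible positive boundary measures and the removable compact boundary sets of (E) $-\Delta u-\kappa d^{-2}u+|u|^{q-1}u=0$. We prove that both characterizations hold among all classical solutions, of any sign and with no integrability assumption, when the boundary condition is only imposed pointwise along the normals. The measure may be signed and the exceptional set is arbitrary. This is true for $0\le\kappa\le\frac14$ and $q\ge q_*=\frac{7+\sqrt{1-4\kappa}}{3+\sqrt{1-4\kappa}}$, endpoint included. The exponent $q_*$ does not depend on the dimension and is optimal: for $1<q<q_*$ uniqueness fails in every domain. For all $q>1$ the results hold if each normal is replaced by an arbitrarily thin cone.
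\end{abstract}

\tableofcontents

\section{Introduction}

Consider a bounded smooth domain $\Omega\subset\mathbb R^N$, $N\ge2$, with boundary $\Sigma$, and let $d$ be the distance to $\Sigma$. This article deals with the boundary values of the solutions of
\begin{equation}\label{E}
\CL u+|u|^{q-1}u=0\quad\text{in }\Omega,\qquad \CL=-\Delta-\frac{\kappa}{d^2},
\end{equation}
where $q>1$ and $0\le\kappa\le\frac14$. If $\kappa>0$, the domain is assumed to be convex. A \emph{solution} is any function of class $C^2(\Omega)$ which satisfies \eqref{E}. We put
$$\alpha_+=1+\sqrt{1-4\kappa},\qquad a=\frac{\alpha_+}2\in[\tfrac12,1],\qquad
W=\begin{cases}d^{1-a}&\text{if }\kappa<\frac14,\\ \sqrt d\,|\ln d|&\text{if }\kappa=\frac14,\end{cases}$$
and we write $\BG$ and $\BK$ for the Green and Martin operators of $\CL$. A \emph{weak solution} with boundary data a Radon measure $\mu$ on $\Sigma$ is a solution such that
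\begin{equation}\label{weak}
\int_\Omega|u|^qd^adx<\infty\qquad\text{and}\qquad u+\BG[|u|^{q-1}u]=\BK[\mu].
\end{equation}
The word \emph{capacity} refers to the Besov capacity $C^{\mathbb R^{N-1}}_{2-\frac{2+\alpha_+}{2q'},q'}$ on $\Sigma$, where $q'=\frac q{q-1}$, and \emph{q.e.} means outside a Borel set of zero capacity. If $q<q_c=\frac{N+a}{N-2+a}$, only the empty set has zero capacity.

Gkikas and V\'eron \cite[Theorems D and E]{GV} proved that a positive measure is the boundary data of a weak solution if and only if it vanishes on the sets of zero capacity, and that a compact set is removable if and only if its capacity is zero. For $\kappa=0$ this goes back to Le Gall, Dynkin and Kuznetsov, and Marcus and V\'eron, see \cite{MV}; the positive solutions in that case were later classified by Mselati, Dynkin \cite{Dy} and Marcus \cite{Ma}. The theory has been extended to other potentials, domains and nonlinearities in \cite{AM,MM,GN,BMN}.

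In the two theorems of \cite{GV} the boundary condition is imposed in a strong form. A weak solution is integrable by definition, and in the removability theorem $u$ vanishes on the whole open set $\Sigma\setminus K$ in a locally uniform way. On the other hand, Marcus and Nguyen \cite[Theorem D]{MN} showed, for $\kappa<\frac14$, that a positive weak solution satisfies $u/\BK[\mu]\to1$ nontangentially $\mu$-a.e. We study the converse question: how much pointwise information identifies a solution among all the solutions of \eqref{E}?

For $y\in\Sigma$ let $x_t(y)=y-t\mathbf n_y$, where $\mathbf n_y$ is the outward unit normal. A relation holds \emph{along the normal at $y$} if it holds at $x_t(y)$ as $t\to0^+$. No uniformity in $y$ is ever required. Let $\mu$ be a signed Radon measure on $\Sigma$, and fix any nonzero Radon measure $\nu\ge|\mu|$. One may take $\nu=|\mu|+dS$, where $dS$ is the surface measure; note that $\BK[dS]\approx W$ near $\Sigma$. Our boundary condition is
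\begin{equation}\label{BC}
\begin{array}{rll}
(i)&u=O(\BK[\nu])&\text{along the normal at q.e. }y\in\Sigma,\\[1mm]
(ii)&u=\BK[\mu]+o(\BK[\nu])&\text{along the normal at $\nu$-a.e. }y\in\Sigma.
\end{array}
\end{equation}
The answer depends on the exponent
$$q_*=\frac{3+a}{1+a}=\frac{6+\alpha_+}{2+\alpha_+},$$
which is $2$ for $\kappa=0$ and $\frac73$ for $\kappa=\frac14$, in every dimension.\medskip

\noindent{\bf Theorem A} {\it Assume $q\ge q_*$. Equation \eqref{E} has a solution satisfying \eqref{BC} if and only if $|\mu|$ vanishes on the Borel sets of zero capacity. This solution is unique in $C^2(\Omega)$, and it satisfies \eqref{weak}.}\medskip

Integrability is thus a conclusion and no longer a hypothesis. In the removability theorem, the compactness of the set and the uniformity of the limit can both be dropped.\medskip

\noindent{\bf Theorem B} {\it Assume $q\ge q_*$ and let $E$ be an arbitrary subset of $\Sigma$. Zero is the only solution of \eqref{E} such that
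\begin{equation}\label{rem}
u=o(W)\quad\text{along the normal at every }y\in\Sigma\setminus E
\end{equation}
if and only if all the compact subsets of $E$ have zero capacity.}\medskip

Both results follow from a one-sided comparison principle.\medskip

\noindent{\bf Theorem C} {\it Assume $q\ge q_*$. Let $\nu\neq0$ be a positive Radon measure on $\Sigma$ and let $u_1,u_2$ be solutions of \eqref{E}. If
$$\limsup_{t\to0}\frac{u_1-u_2}{\BK[\nu]}(x_t(y))<\infty\ \text{ q.e.}\qquad\text{and}\qquad
\liminf_{t\to0}\frac{u_1-u_2}{\BK[\nu]}(x_t(y))\le0\ \ \nu\text{-a.e.},$$
then $u_1\le u_2$ in $\Omega$.}\medskip

The range of $q$ cannot be enlarged.\medskip

\noindent{\bf Theorem D} {\it Assume $1<q<q_*$. There exist a positive Radon measure $\nu$ and a solution $u\not\equiv0$ such that $u=o(\BK[\nu])$ along the normal at every point of $\Sigma$. If $\Omega$ has a hyperplane of symmetry, one can take $\nu=dS$.}\medskip

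Hence, below $q_*$, Theorems A and C fail in every domain, and Theorem B fails in a ball with $E=\emptyset$. A slight thickening of the normals restores the results. For a fixed small $\beta>0$, let
$$\Gamma_\eps(y)=\{x_t(y'):\ 0<t<\beta,\ y'\in\Sigma,\ |y'-y|<\eps t\}.$$

\noindent{\bf Theorem E} {\it Theorems A and B hold for every $q>1$ if, in \eqref{BC}-(i) and in \eqref{rem}, the normal at $y$ is replaced by a cone $\Gamma_\eps(y)$, where $\eps>0$ may depend on $y$ and $u$. For nonnegative solutions and $\mu\ge0$ they hold for every $q>1$ without any change.}\medskip

To our knowledge these statements on signed solutions are new even for $\kappa=0$. Their proofs use the two capacitary theorems of \cite{GV}. Convexity is needed only for the results that we quote.

The linear models are the uniqueness theorems of Wolf \cite{Wo}, Shapiro \cite{Sh} and Dahlberg \cite{Da}, see also \cite{BCT}. By \cite{Da}, a harmonic function in the disc which is $o(d^{-2})$ and has radial limit zero everywhere vanishes. The angular derivative of the Poisson kernel shows that $O(d^{-2})$ is not enough. We borrow from this theory the use of Baire's theorem, and the function $F$ of Section 3.3 is an analogue of Riemann's twice integrated series, as used in \cite{Sh}. For \eqref{E} no growth has to be assumed, because of the Keller--Osserman estimate $|u|\le Cd^{-2/(q-1)}$. At $q=q_*$ this estimate is $O(d^{-1-a})$, the growth of a linear dipole, so the endpoint requires a further use of the absorption term. Exceptional sets are treated by viewing maximal solutions as a Choquet capacity, an idea which comes from the probabilistic theory for $\kappa=0$, $q\le2$, see \cite{Dy}.

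\section{The linear operator $\CL$}

The letters $c,C$ stand for positive constants which may vary from line to line. We set $\Omega_\beta=\{x\in\Omega:d(x)<\beta\}$ and $\Omega'_\beta=\{x\in\Omega:d(x)>\beta\}$.

\subsection{Known results}

The following facts can be found in \cite{FMT} and \cite[Section 2]{GV}; see also \cite{MN} for the Riesz decomposition. They are classical for $\kappa=0$.\smallskip

\noindent 1- The first eigenvalue of $\CL$ is positive, and the first eigenfunction satisfies $\phi_\kappa\approx d^a$.\smallskip

\noindent 2- The Green and Martin kernels satisfy
\begin{equation}\label{ker}
c\,d^a(x)d^a(x')\le G_{\CL}(x,x')\le C\frac{d^a(x)d^a(x')}{|x-x'|^{N-2+2a}},\qquad
K_{\CL}(x,y)\approx\frac{d^a(x)}{|x-y|^{N-2+2a}}.
\end{equation}

\noindent 3- A nonnegative $\CL$-superharmonic function $v$ is written in a unique way $v=\BG[m]+\BK[\tau]$, where $\tau\ge0$ is a Radon measure on $\Sigma$, $m=\CL v$ and $\int_\Omega d^adm<\infty$. In particular $\BK[\tau]\le\BK[\nu]$ implies $\tau\le\nu$.\smallskip

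By \eqref{ker}, the function $h_0=\BK[dS]$ is comparable to $W$ near $\Sigma$, so that $d^a=o(h_0)$ uniformly. The maximum principle applied to $w/h_0$ gives
\begin{equation}\label{MP}
w\in C(\Omega),\quad\CL w\le0,\quad 0\le w\le Cd^a\qquad\Longrightarrow\qquad w=0.
\end{equation}
For the same reason the comparison principle holds, for $\CL$ and for \eqref{E}, in relatively compact subdomains of $\Omega$.

\subsection{Flow coordinates}

For small $\beta\in(0,1)$ we identify $x_t(y)\in\Omega_\beta$ with $(y,t)\in\Sigma\times(0,\beta)$. Let $\nabla'$ and $\mathrm{div}'$ be the gradient and the divergence on $\Sigma$. Then $dx=J\,dS\,dt$ and
$$\Delta=J^{-1}\partial_t(J\partial_t)+J^{-1}\mathrm{div}'(JA\nabla'),$$
where the function $J=1+O(t)$ and the symmetric tensor $A=I+O(t)$ are smooth up to $t=0$. Put
$$\psi(t)=t^ae^{-Mt^2},\qquad\varphi=\psi J^{-1/2}.$$
The factor $J^{-1/2}$ cancels the terms in $\psi'$, so $\Delta\varphi/\varphi=\psi''/\psi+O(1)$ with a remainder independent of $M$. Moreover $\psi''/\psi=-\kappa t^{-2}-2M(2a+1)+4M^2t^2$. We fix $M$ large, then $\beta$ small, so that $8M\beta^2\le1$ and $V_0=\CL\varphi/\varphi$ satisfies $2\le V_0\le C$. In $\Omega_\beta$ we then have $\varphi^2dx=\psi^2dS\,dt$ and
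\begin{equation}\label{B}
\begin{gathered}
\CL(\varphi z)=\varphi\,(-\CB z+V_0z),\\
\CB z=\varphi^{-2}\mathrm{div}(\varphi^2\nabla z)=\psi^{-2}\partial_t(\psi^2\partial_tz)+\mathrm{div}'(A\nabla'z).
\end{gathered}
\end{equation}
For a nonempty compact set $K\subset\Sigma$ we write $\delta_K=\dist(y,K)$, a function of $y$ alone, and $K^\eta=\{y\in\Sigma:\delta_K(y)\le\eta\}$.

\subsection{Normal limits of Martin and Green potentials}

Let $Q_t(y)$ be the ball with centre $x_t(y)$ and radius $t/8$. We need the following form of the Fatou--Na\"im--Doob theorem.

\begin{lemma}\label{fatou}
Let $\nu\ne0$ be a positive Radon measure on $\Sigma$, $h=\BK[\nu]$, $f\in L^\infty(\nu)$, and let $m\ge0$ satisfy $\int_\Omega d^adm<\infty$. For $\nu$-a.e. $y$, as $t\to0$,
$$\sup_{Q_t(y)}\big|\BK[f\nu]-f(y)h\big|+t^{-N}\int_{Q_t(y)}\BG[m]\,dx=o\big(h(x_t(y))\big).$$
\end{lemma}

\begin{proof}
For $\tau\ge0$ let $\tau^*(y)=\sup_{r>0}\tau(B_r(y))/\nu(B_r(y))$. By \eqref{ker}, $K_{\CL}(x_t(y),y')$ is comparable to $t^a(t+|y-y'|)^{2-N-2a}$, a decreasing function of $|y-y'|$. Together with Besicovitch's covering theorem \cite[Chapter 2]{Mat} this yields
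\begin{equation}\label{max}
\BK[\tau](x_t(y))\le C\tau^*(y)h(x_t(y)),\qquad\nu(\{\tau^*>\lambda\})\le C\lambda^{-1}\tau(\Sigma).
\end{equation}
Taking $\tau=dS$ we find $t^a=o(h(x_t(y)))$ for $\nu$-a.e. $y$.

Let such a point $y$ also be a $\nu$-Lebesgue point of $f$. Split $|f-f(y)|\nu$ into its restrictions to $B_r(y)$ and to the complement. The maximal function of the first part at $y$ tends to $0$ with $r$, and the Martin potential of the second is $O(t^a)$. By \eqref{max} and Harnack's inequality, the first term in the statement is $o(h)$.

For the second term we claim that, with $x=x_t(y)$,
\begin{equation}\label{avG}
t^{-N}\int_{Q_t(y)}G_{\CL}(\cdot,x')\le Ct^ad^a(x')(t+|x-x'|)^{2-N-2a}.
\end{equation}
If $|x-x'|\ge t/4$ this follows from \eqref{ker}. Otherwise choose $x''\in\partial Q_t(y)$ with $|x''-x'|\ge t/8$. As $\kappa\ge0$, the function $G_{\CL}(\cdot,x')$ is superharmonic for the Laplacian. Its mean on $B_{t/4}(x'')\supset Q_t(y)$ is therefore at most $G_{\CL}(x'',x')$, and \eqref{avG} follows.

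The restriction of $m$ to $\Omega\setminus\Omega_\eta$ has a potential which is $O(t^a)$. Let $\tau_\eta$ be the image of $d^am|_{\Omega_\eta}$ under the projection onto $\Sigma$. If $x'$ projects to $y'$, then $|y-y'|\le2t+2|x-x'|$. Hence \eqref{avG} bounds the contribution of $m|_{\Omega_\eta}$ by $C\BK[\tau_\eta](x)$. Since $\tau_\eta(\Sigma)\to0$ as $\eta\to0$, we conclude by \eqref{max}.
\end{proof}

\section{Boundary singularities of subsolutions}

\subsection{Preliminaries}

We set $g(u)=|u|^{q-1}u$ and $\gamma=\frac2{q-1}$. Thus $q\ge q_*$ means $\gamma\le1+a$. We use three known results on \eqref{E}; for $\kappa=0$ see \cite{MV}.\smallskip

\noindent 1- All the solutions satisfy $|u|\le Cd^{-\gamma}$ with the same constant \cite{BMR}, \cite[Section 6]{GV}.\smallskip

\noindent 2- A measure $\mu\ge0$ is the boundary data of a weak solution $u_\mu$ if and only if it vanishes on the Borel sets of zero capacity, and then $0\le u_\mu\le\BK[\mu]$ \cite[Theorems C and D]{GV}.\smallskip

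\noindent 3- If $K\subset\Sigma$ is compact with zero capacity, a nonnegative solution which is $O(d^a)$ near every point of $\Sigma\setminus K$ is zero \cite[Theorem E]{GV}. For $K=\emptyset$ this is \eqref{MP}.\smallskip

By the first result and interior estimates, $|\nabla u|\le Cd^{-\gamma-1}$. By Harnack's inequality, $|\nabla T|\le CT/d$ whenever $T\ge0$ is a solution or an $\CL$-harmonic function. The difference $U$ of two solutions satisfies
\begin{equation}\label{lin}
\CL U+VU=0,\qquad 2^{1-q}|U|^{q-1}\le V\le Cd^{-2}.
\end{equation}

\begin{defin}
The class $\CV$ consists of the continuous functions $w\ge0$ in $\Omega$ which are $C^2$ in $\{w>0\}$ and satisfy there, for some constant $C$,
\begin{equation}\label{V}
\CL w+2^{1-q}w^q\le0,\qquad w+d|\nabla w|\le Cd^{-\gamma}.
\end{equation}
The singular set $\CS(w)$ is the compact set of the points of $\Sigma$ in every neighbourhood of which $w/d^a$ is unbounded.
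\end{defin}

A function of $\CV$ is locally Lipschitz. By Kato's inequality it satisfies the first inequality in \eqref{V} weakly in all of $\Omega$. In the Appendix we construct functions $\Theta_{K,\sigma}$ in $\Omega_\beta$, for $\sigma>0$, such that
\begin{equation}\label{theta}
\begin{gathered}
\Theta_{K,\sigma}\approx t^a(t+\delta_K)^{-\sigma-a},\qquad|\nabla\Theta_{K,\sigma}|\le C\Theta_{K,\sigma}/t,\\
\Theta_{K,\sigma}\text{ is smooth and }\CL\Theta_{K,\sigma}\ge0\text{ in }\{t<c_\sigma\delta_K\}\subset\Omega_{\beta/4},
\end{gathered}
\end{equation}
with constants independent of $K$. We abbreviate $\Theta_K=\Theta_{K,\gamma}$.

\begin{lemma}\label{class}
(i) If $U$ is the difference of two solutions, then $U_+$ and $|U|$ belong to $\CV$.

\noindent(ii) If $w\in\CV$ and $T\ge0$ is $\CL$-harmonic or is twice a solution, then $(w-T)_+\in\CV$.

\noindent(iii) If $w\in\CV$, there is $\Lambda>0$, depending on $w$ only through $\sup d^\gamma w$, such that for every $K$ the function $(w-\Lambda\Theta_K)_+$ vanishes outside $\{t<c_\gamma\delta_K\}$. Its extension by zero to $\Omega$ belongs to $\CV$.

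\noindent(iv) If $w\in\CV$ and $\CS(w)\subset K$, then
\begin{equation}\label{loc}
w\le Ct^a(t+\delta_K)^{-\gamma-a}\quad\text{in }\Omega_\beta.
\end{equation}
\end{lemma}

\begin{proof}
Statement (i) follows from \eqref{lin}. In (ii) we have $\CL T+2^{1-q}T^q\ge0$. On $\{w>T\}$ we also have $w^q-T^q\ge(w-T)^q$ and $|\nabla T|\le Cw/d$, which gives \eqref{V}. For (iii), note that $\Theta_K\ge ct^{-\gamma}$ where $t\ge c_\gamma\delta_K$. This determines $\Lambda$, and in the remaining region the argument for (ii) applies. For (iv), the function $(w-\Lambda\Theta_{K^\eta})_+$ vanishes where $\delta_K\le\eta$. It is therefore $O(d^a)$, hence zero by \eqref{MP}. We let $\eta\to0$.
\end{proof}

\subsection{Sets of zero capacity}

The next result allows us to discard an open neighbourhood of any set of zero capacity, at the cost of a small error.

\begin{prop}\label{small}
Let $E\subset\Sigma$ be a Borel set of zero capacity, $x_0\in\Omega$ and $\eps>0$. There exist a relatively open set $O\supset E$ and a solution $v\ge0$ with $v(x_0)<\eps$ such that, near each point of $O$, every solution satisfies $|u|\le v+Cd^a$.
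\end{prop}

\begin{proof}
\emph{Step 1: a family of solutions.} Let $\tilde d$ be smooth and positive in $\Omega$, and equal to $d$ near $\Sigma$. For large $C$, $\overline U=C\tilde d^{-\gamma}$ is a supersolution of \eqref{E} which dominates all the solutions. For $f\in C(\overline\Omega;[0,1])$ and large $n$, let $v_{n,f}$ solve \eqref{E} in $\Omega'_{1/n}$ with boundary values $f\overline U$. Then $0\le v_{n,f}\le\overline U$, so the sequence is relatively compact in $C^2_{loc}(\Omega)$. We fix a free ultrafilter on $\mathbb N$ and let $v_f$ be the limit along it. This is a solution, and it is nondecreasing in $f$.

If $0\le r\le\min(r_1,r_2)$, convexity gives $(r_1+r_2-r)^q\ge r_1^q+r_2^q-r^q$. Hence $v_{n,f}+v_{n,f'}-v_{n,\min(f,f')}$ is a supersolution, as is any sum of nonnegative solutions. By comparison,
\begin{equation}\label{ssa}
v_{\max(f,f')}+v_{\min(f,f')}\le v_f+v_{f'},\qquad v_1\le v_f+v_{1-f}.
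\end{equation}
Furthermore, with a constant independent of $f$ and $K$,
\begin{equation}\label{vf}
\Sigma\cap\supp f\subset K\quad\Longrightarrow\quad v_f\le Ct^a(t+\delta_K)^{-\gamma-a}\ \text{ in }\Omega_\beta.
\end{equation}
Indeed, choose $\Lambda$ from the bound $v_{n,f}\le\overline U$ as in Lemma \ref{class}-(iii). For fixed $\eta$ and large $n$, the function $(v_{n,f}-\Lambda\Theta_{K^\eta})_+$ is $\CL$-subharmonic in $\Omega'_{1/n}$ and vanishes on its boundary, so it is zero.\smallskip

\noindent\emph{Step 2: a Choquet capacity.} For $K\subset\Sigma$ compact, set
$$U_K=\inf\{v_f:\ f=1\text{ in a neighbourhood of }K\text{ in }\overline\Omega\}.$$
Then $U_\emptyset=0$. If $K\neq\emptyset$, $U_K$ is the decreasing limit of the $v_{f_j}$, where $f_j=\min\{1,(2-j\dist(\cdot,K))_+\}$. It is thus a solution which obeys the bound in \eqref{vf}, and it is zero if $K$ has zero capacity.

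The set function $K\mapsto U_K(x_0)$ is nondecreasing and right continuous by its definition, and strongly subadditive by \eqref{ssa}. For such a function and a Borel set $E$, Choquet's capacitability theorem \cite{Ch} states that
$$\inf_{O\supset E,\ O\text{ open}}\ \sup_{K\subset O}U_K(x_0)=\sup_{K\subset E}U_K(x_0).$$
The right-hand side is zero. We can therefore choose $O$ so that $v=\sup_{K\subset O}U_K$ satisfies $v(x_0)<\eps$. As an increasing limit of solutions, $v$ is a solution.

Let $y\in O$ and $K=\Sigma\cap\overline B_r(y)\subset O$, with $r$ small. If $f=1$ near $K$, every solution satisfies $|u|\le v_1\le v_f+v_{1-f}$. By \eqref{vf}, $v_{1-f}\le Cd^a$ near $y$, uniformly in $f$. We take the infimum over $f$.
\end{proof}

\subsection{Subsolutions which vanish on the normals}

The following proposition is the main step, and the only one in which $q\ge q_*$ is used.

\begin{prop}\label{key}
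Assume $q\ge q_*$. Let $w\in\CV$ vanish outside $\Omega_{\beta/4}$, and let $K\supset\CS(w)$ be a nonempty compact subset of $\Sigma$. If $w=0$ on $K\times(0,\beta)$, then $w=0$.
\end{prop}

\begin{proof}
Write $\delta=\delta_K$ and $z=w/\varphi$, extended by zero for $t\ge\beta$. Since $\gamma\le1+a$, \eqref{V} and \eqref{loc} give the first two of the bounds
\begin{equation}\label{z}
|\nabla z|\le Ct^{-2-2a},\qquad z\le C\delta^{-1-2a},\qquad z\le C\delta\,t^{-2-2a}.
\end{equation}
For small $\delta$ the third follows from the first, because $z=0$ above $K$; otherwise it follows from the second. From $V_0\ge2$ and $w^{q-1}\ge w^{q_*-1}-1$ we get $\CB z\ge z+c\varphi^{q_*-1}z^{q_*}$.

The function $\Psi(z)=z^2/(1+z)$ is convex on $[0,\infty)$ and satisfies
\begin{equation}\label{Psi}
0\le\Psi'\le1,\qquad\Psi\le z\Psi'\le z,\qquad\Psi'^2\le4\Psi/(1+z).
\end{equation}
Hence $Z=\Psi(z)$ also obeys \eqref{z}, and in the weak sense
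\begin{equation}\label{Z}
\CB Z\ge Z+c\varphi^{q_*-1}Z^{q_*}.
\end{equation}
On $\Sigma\setminus K$ we define
$$F=\int_0^\beta\psi^2Z\,dt,\qquad H=c\int_0^\beta\psi^2\varphi^{q_*-1}Z^{q_*}dt,\qquad X=\int_0^\beta\psi^2(A-I)\nabla'Z\,dt.$$
Below, $\int$ denotes the integral over $\Sigma\setminus K$ for $dS$, and $\iint$ the integral over $\Sigma\times(0,\beta)$ for $dS\,dt$.\smallskip

\noindent\emph{Step 1: pointwise estimates.} We claim that, with $k=q_*+2$,
\begin{equation}\label{FH}
F\le C,\qquad H\ge c\,\delta^{-2}F^k.
\end{equation}
Put $\xi=t^{1+2a}Z$. Then $F\approx\int_0^\infty\xi\,t^{-1}dt$ and, since $(1+a)q_*=3+a$, $H\approx\int_0^\infty\xi^{q_*}t^{-3}dt$. By \eqref{z}, $\xi\le C\min\{(t/\delta)^{1+2a},\delta/t\}$, so $F$ is bounded. Splitting the integral at $t=\tau$ and using H\"older's inequality on $(0,\tau)$, we obtain
$$F\le C(H\tau^2)^{1/q_*}+C_1\delta/\tau.$$
If $F>0$, the choice $\tau=2C_1\delta/F$ proves \eqref{FH}.\smallskip

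\noindent\emph{Step 2: an inequality on $\Sigma\setminus K$.} Let $\theta_j(t)=(1-j^{-1}\int_t^\beta\psi^{-2}ds)_+$. Since $2a\ge1$, $\theta_j$ vanishes near $t=0$. Moreover $\theta_j\uparrow1$ and $\int_0^\beta\psi^2\theta_j'^2dt=1/j$. Let $\eta$ be Lipschitz on $\Sigma\times[0,\beta]$ and vanish where $\delta$ is small, so that $Z$ is bounded on its support. Testing \eqref{Z} with $Z\eta^2\theta_j^2$ and letting $j\to\infty$, we get
\begin{equation}\label{cacc}
\iint\psi^2\eta^2|\nabla Z|^2\le4\iint\psi^2Z^2|\nabla\eta|^2.
\end{equation}
In particular $F\in H^1_{loc}(\Sigma\setminus K)$ and $\nabla'F=\int_0^\beta\psi^2\nabla'Z\,dt$.

Take $\eta=(2\delta-t-\tau)_+^{a+3/2}$ with $\tau>0$. By the second bound in \eqref{z}, the right-hand side of \eqref{cacc} is bounded independently of $\tau$. Letting $\tau\to0$ and using the Cauchy--Schwarz inequality, we see that $R=\int_0^\delta\psi^2t|\nabla Z|dt$ satisfies
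$$\int R^2\le C\int\delta^{2a+3}\Big(\int_0^\delta\psi^2|\nabla Z|^2dt\Big)<\infty.$$
For $t>\delta$ we use $\psi^2t|\nabla Z|\le C/t$, whose integral is logarithmic in $\delta$. As $|A-I|\le Ct$, it follows that
\begin{equation}\label{X}
|X|^2\le C_\sigma\delta^{-\sigma}+CR^2\qquad\text{for every }\sigma>0.
\end{equation}

Now test \eqref{Z} with $\zeta(y)\theta_j(t)$, where $\zeta\ge0$ is Lipschitz with compact support in $\Sigma\setminus K$. The term containing $\theta'_j$ tends to zero by \eqref{cacc}. Therefore
\begin{equation}\label{red}
\int(\nabla'F+X)\cdot\nabla'\zeta+\int(F+H)\zeta\le0.
\end{equation}
By approximation, $\zeta$ may be any nonnegative bounded $H^1$ function with compact support in $\Sigma\setminus K$.

Let $\eps>0$, and let $\Phi(F)$ be either $(F-\eps)_+^n$ with $n\ge2$, or $(1-\eps/F)_+$. In both cases $\Phi'(F)$ and $\Phi^2(F)/\Phi'(F)$ are bounded on $\{F>\eps\}$. For a Lipschitz function $\chi\ge0$ with compact support in $\Sigma\setminus K$, take $\zeta=\Phi(F)\chi^2$ in \eqref{red}. By Young's inequality the terms containing $\nabla'F$ are absorbed in $\Phi'|\nabla'F|^2\chi^2$, and we are left with
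\begin{equation}\label{main}
\int(F+H)\Phi(F)\chi^2\le\int_{\{F>\eps\}}\Big(\frac32\Phi'(F)|X|^2\chi^2+3\frac{\Phi^2(F)}{\Phi'(F)}|\nabla'\chi|^2\Big).
\end{equation}
This remains true for $\chi_r=\min\{\delta/r,1\}$, by monotone convergence from $(\chi_r-\tau)_+$. Note that $|\nabla'\chi_r|\le\chi_r/\delta\le1/r$, and that $\nabla'\chi_r=0$ where $\delta>r$.\smallskip

\noindent\emph{Step 3: a Hardy type estimate.} We claim that
\begin{equation}\label{hardy}
\int\delta^{-2}F^{k+2}<\infty.
\end{equation}
First take $\Phi=(F-\eps)_+^n$ and $\chi=\chi_r$, and let $\mathcal I=\int\delta^{-2}\Phi\chi_r^2$, which is finite. By \eqref{FH}, the left-hand side of \eqref{main} is at least $c\eps^k\mathcal I$. Since $\Phi^2/\Phi'\le C\Phi/n$, the last term is at most $\frac c4\eps^k\mathcal I$ if $n=n(\eps)$ is large. By \eqref{X} with $\sigma=2(n-1)/n$ and Young's inequality, the term in $X$ is at most $\frac c4\eps^k\mathcal I+C(\eps)$. Thus $\mathcal I$ is bounded independently of $r$. As $\eps$ is arbitrary,
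\begin{equation}\label{level}
\int_{\{F>\eps\}}\delta^{-2}<\infty\qquad\text{for all }\eps>0.
\end{equation}
Consequently $\int_{\{F>\eps\}}|\nabla'\chi_r|^2\to0$ as $r\to0$. For each of our functions $\Phi$, \eqref{main} now gives
\begin{equation}\label{main2}
\int(F+H)\Phi(F)\le\frac32\int_{\{F>\eps\}}\Phi'(F)|X|^2.
\end{equation}
Take $\Phi=(F-\eps)_+^2$, and $\sigma=2/(k+2)$ in \eqref{X}. With constants independent of $\eps$,
$$\int\delta^{-2}(F-\eps)_+^{k+2}\le C\Big(\int\delta^{-2}(F-\eps)_+^{k+2}\Big)^{\frac1{k+2}}+C.$$
The integral is finite by \eqref{level}, so it is bounded, and \eqref{hardy} follows.\smallskip

\noindent\emph{Step 4: end of the proof.} Define $\lambda>0$ by $(1+2a)\lambda=2/(k+2)$. By \eqref{z}, $(1+z)^{1+\lambda}\le C+C\delta^{-2/(k+2)}Z$ above $\Sigma\setminus K$, while $z=0$ above $K$. Hence $\iint\psi^2(1+z)^{1+\lambda}<\infty$ by \eqref{hardy}.

We test $\CB z\ge0$ with $(1+z)^\lambda(t-\tau)_+^2$; no term arises at $t=\beta$ because $z=0$ nearby. Letting $\tau\to0$, we obtain
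$$\iint\psi^2t^2(1+z)^{\lambda-1}|\nabla z|^2\le\frac4{\lambda^2}\iint\psi^2(1+z)^{1+\lambda}<\infty.$$
So the function $\mathcal E=\int_0^\beta\psi^2t^2(1+z)^{-1}|\nabla z|^2dt$ is integrable on $\Sigma$. By \eqref{Psi} and the Cauchy--Schwarz inequality, $|X|^2\le CF\mathcal E$. With $\Phi=(1-\eps/F)_+$, inequality \eqref{main2} yields
$$\int(F-\eps)_+\le C\int_{\{F>\eps\}}\frac\eps F\,\mathcal E.$$
The right-hand side tends to $0$ with $\eps$ by dominated convergence. Thus $F=0$ a.e., and $w=0$.
\end{proof}

\section{The nonlinear problem with pointwise data}

In this section $\nu\ne0$ is a positive Radon measure on $\Sigma$ and $h=\BK[\nu]$.

\subsection{The comparison principle}

Theorem C is case (a) of the next statement, with $\ell=0$.

\begin{theorem}\label{comp}
Let $U$ be the difference of two solutions and let $\ell\ge0$. Assume one of the following:\smallskip

\noindent(a) $q\ge q_*$, $\hat U=U$, and $\hat U/h$ is bounded from above along the normal at q.e. $y$;\smallskip

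\noindent(b) $q>1$, $\hat U=|U|$, and for q.e. $y$ the ratio $\hat U/h$ is bounded in some cone $\Gamma_\eps(y)$.\smallskip

\noindent If $\liminf_{t\to0}(\hat U/h)(x_t(y))\le\ell$ for $\nu$-a.e. $y$, then $\hat U\le\ell h$ in $\Omega$.
\end{theorem}

\begin{proof}
Let $E$ be the exceptional set in (a) or (b). Fix $x_0\in\Omega$, and take $O$ and $v$ from Proposition \ref{small}, with $v(x_0)$ as small as we wish. By Lemma \ref{class}, $w=(\hat U-\ell h-2v)_+$ belongs to $\CV$, and $\CS(w)\cap O=\emptyset$. It suffices to prove that $\CS(w)$ is empty: then $w=0$ by \eqref{MP}, so that $\hat U(x_0)\le\ell h(x_0)+2v(x_0)$. Suppose that $\CS(w)\neq\emptyset$.\smallskip

\noindent\emph{Step 1: localization.} Let $K_n$ be the set of the $y\in\CS(w)$ such that $\hat U\le nh$ on $\{y\}\times(0,\beta)$ in case (a), and on $\Gamma_{1/n}(y)$ in case (b). These sets are closed. They cover $\CS(w)$, because $\CS(w)$ does not meet $E$. By Baire's theorem there are $n$, $y_0\in\CS(w)$ and a small $r>0$ such that
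$$K:=\CS(w)\cap\overline B_r(y_0)\subset K_n.$$
With $\Lambda$ given by Lemma \ref{class}-(iii), put
$$T=\ell h+2v+\Lambda\Theta_{\Sigma\setminus B_r(y_0)},\qquad w_1=(\hat U-T)_+=(w-\Lambda\Theta_{\Sigma\setminus B_r(y_0)})_+$$
in $\Omega_\beta$, and extend $w_1$ by zero. Then $w_1\in\CV$ vanishes outside $\Omega_{\beta/4}$, $\CS(w_1)\subset K$, and $|\nabla T|\le CT/t$. We shall prove that $w_1=0$. This implies $w\le Cd^a$ near $y_0$, which contradicts $y_0\in\CS(w)$.\smallskip

\noindent\emph{Step 2: $w_1\le Ch$.} In case (a), Proposition \ref{key} applies to $(w_1-nh)_+$ and gives $w_1\le nh$.

In case (b), let $\Theta=\Theta_{K,\gamma+1}$ and
$$M_\eta=\sup_{\Omega_\beta}\frac{w_1-\eta\Theta-\eta h_0}{h},\qquad\eta>0.$$
We have to bound $M_\eta$ independently of $\eta$, and we may assume $M_\eta>0$. By \eqref{loc}, $w_1\le\eta\Theta$ where $t+\delta_K\le c\eta$, and elsewhere $w_1\le C_\eta t^a=o(h_0)$. So the supremum is attained at some point $x=(y,t)\in\Omega_{\beta/4}$. If $t$ exceeds a fixed small number, then $M_\eta\le w_1(x)/h(x)\le C$. We therefore assume that $t$ is small.

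The function $M_\eta h+\eta\Theta+\eta h_0$ touches $w_1$ from above at $x$, and $\CL w_1(x)<0$. By \eqref{theta} this forces $t\ge c\,\delta_K(y)$. Choose $y'\in K$ with $|y-y'|\le Ct$. Let $\mathcal R$ be the product of the geodesic ball of $\Sigma$ with centre $y$ and radius $C't$ by the interval $(t/2,2t)$, where $C'$ is large and fixed. It contains a ball $B\subset\Gamma_{1/n}(y')$ with centre $x_t(y')$ and radius $ct/n$. We have
$$|U|\le T+M_\eta h+\eta\Theta+\eta h_0\quad\text{in }\mathcal R,$$
with equality at $x$. The right-hand side has a logarithmic gradient bounded by $C/t$, hence $\sup_{\mathcal R}|U|\le C|U(x)|$.

After a dilation by $1/t$, \eqref{lin} is a Schr\"odinger equation with a bounded potential. The three-ball inequality for such equations (see \cite{ARRV}), applied along a chain of balls from $B$ to $x$, gives
$$|U(x)|\le C\big(\sup_B|U|\big)^\vartheta\big(\sup_{\mathcal R}|U|\big)^{1-\vartheta},$$
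where $C$ and $\vartheta\in(0,1)$ depend on $n$ but not on $x$. Hence $|U(x)|\le C\sup_B|U|\le Cnh(x)$. As $M_\eta\le|U(x)|/h(x)$, the claim is proved.\smallskip

\noindent\emph{Step 3: $w_1=0$.} The Riesz decomposition of $Ch-w_1$ gives
$$w_1=\BK[f\nu]-\BG[m],\qquad0\le f\le C,\quad m\ge0.$$
It is enough to show that $f=0$ $\nu$-a.e. If not, there is a point $y$ with $f(y)>0$ at which both Lemma \ref{fatou} and the $\liminf$ assumption hold. Write $x_t=x_t(y)$ and $L_t=(T+h)(x_t)$. The subset of $Q_t(y)$ where $w_1\le\frac12f(y)h$ has measure $o(t^N)$. So there are points $x'_t$ such that
\begin{equation}\label{near}
|x_t'-x_t|=o(t),\qquad\big(\hat U-T-\tfrac12f(y)h\big)(x'_t)>0.
\end{equation}

By Step 2, $\hat U\le CL_t$ in $Q_t(y)$. We claim that $|U|\le CL_t$ in $B_{t/16}(x_t)$, which is clear in case (b). In case (a), let $\omega$ be a positive solution of $\CL\omega+V\omega=0$ in $B_{t/2}(x_t)$ with $\omega(x_t)=1$. Then $\omega\approx1$ in $Q_t(y)$. For large $C$, the function $CL_t\omega-U$ is a nonnegative solution of the same equation in $Q_t(y)$. It is $O(L_t)$ at $x'_t$, because $U(x'_t)>0$. Harnack's inequality proves the claim.

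The gradients of $U$, $T$ and $h$ are therefore $O(L_t/t)$ in $B_{t/32}(x_t)$, and \eqref{near} gives
$$\hat U(x_t)\ge(1-o(1))\,T(x_t)+\big(\tfrac12f(y)-o(1)\big)h(x_t).$$
Since $T\ge\ell h$, we get $\liminf_{t\to0}(\hat U/h)(x_t)\ge\ell+\frac12f(y)$, a contradiction.
\end{proof}

\subsection{Measure data}

\begin{lemma}\label{mod}
A solution such that $|u|\le h$ is a weak solution with boundary data $f\nu$, for some $f$ with $|f|\le1$. Moreover $u/h\to f(y)$ along the normal at $\nu$-a.e. $y$.
\end{lemma}

\begin{proof}
By Kato's inequality $\CL(h-|u|)\ge|u|^q$. Hence $\BG[|u|^q]\le h-|u|$ and $\int_\Omega|u|^qd^adx<\infty$. The function $u+\BG[g(u)]$ is $\CL$-harmonic and lies between $-h$ and $h$, so it equals $\BK[f\nu]$ with $|f|\le1$. By Lemma \ref{fatou}, for $\nu$-a.e. $y$ the mean of $|u-f(y)h|$ on $Q_t(y)$ is $o(h(x_t(y)))$. The gradient of $u-f(y)h$ on this ball is $O(h(x_t(y))/t)$, so its value at the centre is $o(h(x_t(y)))$ too.
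\end{proof}

\noindent\emph{Proof of Theorem A and of its version for cones.} We use case (a) of Theorem \ref{comp} for normals and case (b) for cones. Write $\mu=f\nu$ with $|f|\le1$. By Lemma \ref{fatou}, \eqref{BC}-(ii) means that $u/h\to f(y)$ along the normal at $\nu$-a.e. $y$. Uniqueness follows from Theorem \ref{comp} with $\ell=0$.\smallskip

\noindent\emph{The condition is necessary.} Let $u$ satisfy \eqref{E} and \eqref{BC}. Theorem \ref{comp}, applied to $\pm u$ with $\ell=1$, gives $|u|\le h$. By Lemma \ref{mod}, $u$ is a weak solution with boundary data $\mu$. The solutions of \eqref{E} in $\Omega'_{1/n}$ with boundary values $h$ decrease to a solution $\tilde u$ such that $|u|\le\tilde u\le h$. By Lemma \ref{mod} again, $\tilde u$ is a weak solution with boundary data $\tilde f\nu$, where $\tilde f\ge|f|$. This positive measure vanishes on the sets of zero capacity, hence so does $|\mu|$.\smallskip

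\noindent\emph{The condition is sufficient.} The weak solutions $u_{\mu_+}$ and $u_{\mu_-}$ exist. The functions
$$u_{\mu_+}-\BK[\mu_-]\ \le\ \BK[\mu_+]-u_{\mu_-}$$
are a subsolution and a supersolution of \eqref{E}. Solving in $\Omega'_{1/n}$ and passing to the limit, we find a solution $u$ between them. It satisfies $|u|\le h$ and
$$|u-\BK[\mu]|\le(\BK[\mu_+]-u_{\mu_+})+(\BK[\mu_-]-u_{\mu_-}).$$
By Lemmas \ref{fatou} and \ref{mod}, the right-hand side is $o(h)$ along the normal at $\nu$-a.e. point.\hfill$\square$

\subsection{Removable sets}

\noindent\emph{Proof of Theorem B and of its version for cones.} Assume that the compact subsets of $E$ have zero capacity, and let $u$ satisfy \eqref{rem}. Let $E'$ be the set of the points where $u/W$ does not tend to zero along the normal. In the version for cones we add to $E'$ the points $y$ such that $u/h_0$ is unbounded in every $\Gamma_\eps(y)$. Then $E'$ is a Borel subset of $E$. Borel sets are capacitable \cite[Chapter 2]{AH}, so $E'$ has zero capacity, and therefore zero surface measure. Theorem \ref{comp}, applied to $\pm u$ with $\nu=dS$ and $\ell=0$, gives $u=0$.

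Conversely, a compact set $K\subset E$ of positive capacity carries a positive measure $\mu\ne0$ which vanishes on the sets of zero capacity, for instance its capacitary measure \cite{AH}. The solution $u_\mu$ is not zero, and $u_\mu\le\BK[\mu]=O(d^a)=o(W)$ near every point of $\Sigma\setminus K$.\hfill$\square$\medskip

\noindent\emph{End of the proof of Theorem E.} If $u\ge0$ and $\eps$ is small, Harnack's inequality shows that the values of $u/h$ at height $t$ in $\Gamma_\eps(y)$ are comparable to its value at $x_t(y)$. The conditions on normals and on cones are then equivalent. The solutions $u_\mu$ used above for $\mu\ge0$ are nonnegative.\hfill$\square$

\section{Dipole singularities for $q<q_*$}

We prove Theorem D by constructing a solution which behaves like a layer of dipoles. Let $K\neq\emptyset$ be the boundary in $\Sigma$ of a smooth open subset of $\Sigma$, for example a small geodesic ball. Let $s(y)$ be the signed geodesic distance to $K$, and
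$$\rho=(s^2+t^2)^{1/2},\qquad\CB_0=\partial_s^2+\partial_t^2+\frac{2a}t\partial_t,\qquad D=s\rho^{-2-2a}.$$
A direct computation gives
\begin{equation}\label{hom}
\CB_0\rho^{-m}=m(m-2a)\rho^{-m-2},\qquad\CB_0(s\rho^{-m})=m(m-2-2a)s\rho^{-m-2}.
\end{equation}
In particular $\CB_0D=0$ and $\CB_0(sD)=2D_s$. Since $q<q_*$, we can fix $\eps\in(0,\frac12)$ with $(1+a)(q-1)\le2-\eps$. We put $p=2a-\eps>0$. Then
\begin{equation}\label{sub}
(t^a\rho^{-1-2a})^{q-1}\le\rho^{-2+\eps}\qquad\text{for }\rho\le1.
\end{equation}

\begin{lemma}\label{corr}
In $\{(s,t):t>0,\ \rho<\frac12\}$ there exist $C^2$ functions $Y_1,Y_2$, odd in $s$, such that
$$\CB_0Y_1=t^{a(q-1)}g(D+Y_1),\qquad\CB_0Y_2=-tD_{ss},$$
and $t^j|\nabla^jY_1|\le C\rho^{-1-p}$, $t^j|\nabla^jY_2|\le C\rho^{-2a}$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
We first work in $\{s>0,\ t>0,\ \rho<1\}$. By \eqref{hom} and \eqref{sub}, for large $C$ the functions $-Cs\rho^{-2-p}$ and $0$ are a subsolution and a supersolution of the first equation. Since $|tD_{ss}|\le Cs\rho^{-3-2a}$, the functions $\mp Cs\rho^{-1-2a}$ play the same role for the second. We solve both equations in $\{s>0,\ t>1/n,\ \rho<1\}$ with zero boundary values, extend the solutions by odd reflection, and pass to the limit along a subsequence. This gives the bounds for $j=0$. The others follow from the interior gradient estimate and then the Schauder estimate, on balls of radius $t/2$.
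\end{proof}

\noindent\emph{Proof of Theorem D. Step 1: an approximate solution.} Near $K$ we have
$$A\nabla's\cdot\nabla's=1+e(y)t+O(t^2),\qquad\mathrm{div}'(A\nabla's)=b(y)+O(t),$$
with smooth functions $e$ and $b$. For $Y=Y(s,t)$ and smooth $k=k(y)$, \eqref{B} gives
\begin{equation}\label{pert}
\begin{aligned}
\CB Y&=\CB_0Y+etY_{ss}+bY_s+O(t^2|Y_{ss}|+t|\nabla Y|),\\
\CB(kY)&=k\CB_0Y+O(t|Y_{ss}|+|\nabla Y|+|Y|).
\end{aligned}
\end{equation}
Set $z=D+Y_1+eY_2-\frac12b\,sD$. We apply the first formula to $D$ and the second to the other three terms. The contributions $etD_{ss}$ and $bD_s$ cancel, and
$$\CB z=t^{a(q-1)}g(D+Y_1)+O(t^{-1}\rho^{-1-p}).$$
Moreover $z=O(\rho^{-1-2a})$, $z-D-Y_1=O(\rho^{-2a})$ and $\varphi=t^a(1+O(t))$. By \eqref{sub},
$$\varphi^{q-1}g(z)-t^{a(q-1)}g(D+Y_1)=O(\rho^{-2-p}).$$
Let $\chi=\chi(\rho)$ be a cut-off function, equal to $1$ near $0$ and with small support. The function $\tilde u=\chi\varphi z\in C^2(\Omega)$ satisfies
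\begin{equation}\label{res}
|\CL\tilde u+g(\tilde u)|\le C\chi\,t^{a-1}\rho^{-1-p}+Cd^{a-1}.
\end{equation}

\noindent\emph{Step 2: correction of the error.} Let $Y_3=\rho^{-p}(1-\vartheta t/\rho)$. For small $\vartheta>0$, \eqref{hom} gives
$$-\CB_0Y_3=(p\eps+O(\vartheta))\rho^{-2-p}+2a\vartheta\,t^{-1}\rho^{-1-p}\ge2a\vartheta\,t^{-1}\rho^{-1-p}.$$
Also $(\CB-\CB_0)Y_3=O(\rho^{-1-p})$ by \eqref{pert}. If the support of $\chi$ is small enough, it follows that
$$\CL(\chi\varphi Y_3)\ge c\chi\,t^{a-1}\rho^{-1-p}-Cd^{a-1}.$$
Next, $\CL(-t\varphi)=\varphi\,(2a/t+O(t))$. If $\chi_1(t)$ is a cut-off function equal to $1$ near $0$ and $C$ is large, $P_0=C\phi_\kappa-\chi_1t\varphi$ therefore satisfies $0\le P_0\le Cd^a$ and $\CL P_0\ge cd^{a-1}$ in $\Omega$.

By \eqref{res}, a suitable positive combination $P$ of $\chi\varphi Y_3$ and $P_0$ satisfies $\CL P\ge|\CL\tilde u+g(\tilde u)|$. Since $g$ is increasing, $\tilde u-P$ and $\tilde u+P$ are a subsolution and a supersolution of \eqref{E}. The solutions in $\Omega'_{1/n}$ with boundary values $\tilde u$ converge, along a subsequence, to a solution $u$ with $|u-\tilde u|\le P$.\smallskip

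\noindent\emph{Step 3: boundary behaviour.} Near $K$ we have $P\le Ct^a\rho^{-p}$. On $\{s=t\}$, for small $t$, $\tilde u\approx t^{-1-a}$ and $P=O(t^{\eps-a})$, so $u\not\equiv0$. Near each point of $\Sigma\setminus K$ we have $u=O(d^a)=o(h_0)$. If $y\in K$, then $\tilde u$ vanishes on the normal at $y$, and $|u(x_t(y))|\le Ct^{\eps-a}$.

Let $\nu=dS+\mathcal H^{N-2}|_K$. By \eqref{ker}, $\BK[\nu](x_t(y))\ge ct^{-a}$ for $y\in K$. Hence $u=o(\BK[\nu])$ along every normal.

Finally, suppose that $\Omega$ is symmetric with respect to a hyperplane $\Pi$. The normals at the points of $\Sigma\cap\Pi$ lie in $\Pi$, so the intersection is transversal and we can take $K=\Sigma\cap\Pi$. Under the reflection, $s$ and $b$ are odd while $e$ and $\varphi$ are even. Thus $\tilde u$ is odd, and so is $u$, by uniqueness in $\Omega'_{1/n}$. It follows that $u$ vanishes on the normals at the points of $K$, and $u=o(h_0)$ along every normal.\hfill$\square$

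\section{Appendix: barriers}

\begin{prop}
For every $\sigma>0$ and every nonempty compact set $K\subset\Sigma$, there exists $\Theta_{K,\sigma}\in C^1(\Omega_\beta)$ which satisfies \eqref{theta} with constants independent of $K$.
\end{prop}

\begin{proof}
Let $\tilde\delta$ be the restriction to $\Sigma$ of the regularized distance to $K$ \cite[Chapter VI]{St}. It is smooth outside $K$, with $\tilde\delta\approx\delta_K$, $|\nabla'\tilde\delta|\le C$ and $|\nabla'^2\tilde\delta|\le C/\delta_K$, uniformly in $K$. Put
$$P=t^2+\eta\tilde\delta^2,\qquad m=\frac{\sigma+a}2,\qquad\Theta_{K,\sigma}=\varphi P^{-m},$$
where $\eta>0$ is to be chosen. The first line of \eqref{theta} is clear. For $y\notin K$ and small $\eta$, \eqref{B} gives
$$\CB P=2+4a-8Mt^2+O(\eta)\ge2,\qquad|\nabla P|^2\le4t^2+C\eta P.$$
We fix $\eta$ so that also $C\eta(m+1)\le1$. Then
$$\CB P^{-m}=mP^{-m-1}\Big(-\CB P+(m+1)\frac{|\nabla P|^2}P\Big)\le mP^{-m-1}\Big(-1+4(m+1)\frac{t^2}P\Big).$$
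This is nonpositive for $t<c_\sigma\delta_K$ if $c_\sigma$ is small. As $V_0\ge0$, we get $\CL\Theta_{K,\sigma}\ge0$ there. It remains to decrease $c_\sigma$ so that $c_\sigma\,\mathrm{diam}\,\Omega\le\beta/4$.
\end{proof}

\end{document}
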